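\documentclass[conference,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Xn}{\widetilde{X}}

\begin{document}

\title{Long MDS Codes from Curves\\ Have Genus at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the long MDS codes that come from algebraic curves of low degree.
Let $q$ be large, and suppose that $k+q^{1-c}$ columns of an $[n,k]$ MDS code over $\Fq$ lie on a curve of degree at most $k-1+g$.
Here $c>0$ is an absolute constant, $g\le q^c$, $k\ge10$, and either $k$ or the characteristic is at least $3g+4$.
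We show that the code is either a generalized Reed--Solomon code, or lies entirely on a curve of degree $k$ and arithmetic genus one and has length at most $q/2+\sqrt q+23$.
The length $q/2$ of twisted Reed--Solomon codes is therefore asymptotically optimal among all other codes of this kind.
\end{abstract}

\section{Introduction}

\noindent
A linear $[n,k]$ code over $\Fq$ is \emph{maximum distance separable} (MDS) if any $k$ columns of a generator matrix are linearly independent.
\emph{Generalized Reed--Solomon} (GRS) codes are MDS and reach length $q+1$.
The MDS conjecture, which says that this is essentially the maximum, is known for prime $q$ \cite{Ball}, for even $q$ \cite{ChenHuang}, and in a large range of dimensions for odd $q$ \cite{Fan}.
Much less is known about how long an MDS code can be if it is \emph{not} a GRS code, a question that goes back to Segre \cite{BL}.

Beelen, Puchinger and Rosenkilde \cite{BPR} introduced twisted Reed--Solomon codes and found among them two families of non-GRS MDS codes of length about $q/2$, the $(*)$-twisted and the $(+)$-twisted codes.
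They asked whether other twists give similarly long codes.
Roth--Lempel codes \cite{RL} and MDS codes from elliptic curves \cite{HanRen} also stop near $q/2$.
To our knowledge, no infinite family of non-GRS MDS codes with $5\le k\le n-5$ does asymptotically better.

In this paper, we show that these examples are the only long ones in a large class of codes.
The columns of a GRS code lie on a curve of degree $k-1$ in $\PP^{k-1}$.
We consider codes with many columns on a curve of degree at most $k-1+g$, where $g$ may be as large as a fixed power of $q$.
This includes
\begin{itemize}
\item twisted codes with any number of twists \cite{BPR2}, each of size at most $g$;
\item all subcodes of codimension $s$ of an algebraic geometry (AG) code given by a nonspecial divisor on a curve of genus $\gamma$, if $s+\gamma\le g$;
\item all codes obtained from these by appending arbitrary columns.
\end{itemize}
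Our main result, Theorem~\ref{thm:main}, says that a non-GRS MDS code in this class with at least $k+q^{1-c}$ columns on the curve lies on a curve of degree $k$ and arithmetic genus one.
Such a curve is elliptic, nodal, cuspidal, or a rational normal curve together with a line.
The last three types carry the $(*)$-twisted, $(+)$-twisted and Roth--Lempel codes, respectively.

The closest earlier results bound the length of MDS AG codes: see \cite{HanRen} for genus one and \cite{CHM,DuanHan} for higher genus.
They concern full Riemann--Roch spaces, for which the MDS property is a subset sum condition in the Jacobian.
The bounds for $(*)$- and $(+)$-twisted codes in \cite{BPR} also rest on subset sums.
For a general subcode no group is available, and we count dependent sets of columns directly.
The principle that only a group can obstruct such a count is due to Elekes and Szab\'o \cite{ES}.
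Our use of Cauchy--Schwarz and Lang--Weil is modelled on Tao's algebraic regularity lemma \cite{Tao}, and passing to dual functions is a standard device, see e.g.\ \cite{PP}.
The transposition in Lemma~\ref{lem:trans} comes from the uniform position principle \cite{Harris,BH}.

We do not prove that $q/2$ is optimal among \emph{all} non-GRS MDS codes.
By interpolation, every MDS code of length $n\le q$ lies on a curve of degree at most $k-1+(n-k)$, and the range $q^c<g\le n-k$ remains open.

\section{Preliminaries}

\noindent
Let $p$ be the characteristic of $\Fq$ and $\F$ its algebraic closure.
Components and generic points are taken over $\F$.
An \emph{arc} in $\PP^j$ is a set of $\Fq$-rational points, any $j+1$ of which are independent.
The columns of an $[n,k]$ MDS code form an arc in $\PP^{k-1}$.
Projecting an arc from one of its points maps the other points to an arc in $\PP^{j-1}$.

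\begin{definition}
A \emph{curve} in $\PP^j$ is an absolutely irreducible curve $X$ that is defined over $\Fq$ and spans $\PP^j$.
If its degree is $d$, its \emph{excess} is $g=d-j\ge0$.
\end{definition}

The curves of excess zero are the rational normal curves, and a code is GRS if and only if its columns lie on one.
We regard hyperplane sections as divisors on the normalization $\Xn$ of $X$.
Let $\Lambda$ be a subspace of dimension $s\le j-2$, let $B_\Lambda$ be the common part of the sections by hyperplanes through $\Lambda$, and let $e$ be the degree of the projection of $X$ from $\Lambda$ onto its image.
The image spans $\PP^{j-s-1}$, so
\begin{equation}\label{eq:proj}
d\ge \deg B_\Lambda+e(j-s-1),\qquad \deg B_\Lambda\le s+1+g .
\end{equation}

We recall the curves of excess one for $j\ge4$.
By the theorems of Clifford and Riemann--Roch, $\Xn$ has genus at most one.
If the genus is one, $X$ is an elliptic normal curve.
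Otherwise $X$ is the projection of the rational normal curve in $\PP^{j+1}$ from a point $\varphi$ outside it.
We view $\varphi$ as a linear form on binary forms of degree $j+1$; its kernel consists of the hyperplane sections of $X$.
A nonzero binary form $Q$ is \emph{apolar} if $\varphi$ kills all multiples of $Q$, that is, if $\varphi$ lies in the span of the divisor of $Q$.
If no quadratic form is apolar, then $X$ is \emph{smooth rational}.
Otherwise $X$ has a single node or cusp.

We call the elliptic, nodal and cuspidal curves of excess one \emph{curves of genus one}.
The smooth rational points of such a curve can be identified with an abelian group $G$, so that $j+1$ distinct points are dependent if and only if their sum is a certain fixed element.
We have $|G|\le q+1+2\sqrt q$, and $|G|\le q+1$ in the singular cases.
Moreover, either $2G=0$ or $G$ has at most four elements killed by $2$.

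\begin{theorem}[\cite{HK}]\label{thm:HK}
If $X$ has degree $d<p$ and $j\ge2$, then $X$ is reflexive.
In particular, a generic tangent hyperplane is tangent at only one smooth point and has intersection multiplicity two there.
\end{theorem}

A subset $V\subseteq\F^m$ has \emph{complexity $d$} if it is stable under the Frobenius map of $\Fq$ and is defined over $\F$ by a first-order formula with a bounded number of variables, quantifiers and polynomial equations, each of degree at most $d$.
A curve of degree $d$ in $\PP^4$ has complexity $d$, because it is the intersection of five hypersurfaces of degree at most $d$.
By Heintz's quantifier elimination \cite{Heintz}, a set of complexity $d$ is a Boolean combination of hypersurfaces of total degree $d^{O(1)}$.
Together with B\'ezout's inequality and the explicit Lang--Weil estimate of \cite{CM}, this gives the following.

\begin{theorem}[\cite{Heintz,CM}]\label{thm:LW}
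Let $V$ have complexity $d\ge2$ and dimension at most $e$.
Let $\sigma(V)$ be the number of $e$-dimensional components of its closure that are defined over $\Fq$.
Then $\sigma(V)\le d^{O(1)}$ and
\[
|V(\Fq)|=\sigma(V)q^e+O\bigl(d^{O(1)}q^{e-1/2}\bigr).
\]
\end{theorem}

Finally, we need a crude variant of the results on $k$-sum generators in \cite{RL2}.

\begin{lemma}\label{lem:sums}
Let $G$ be as above and let $\A\subseteq G$ have $n\ge|G|/2+20$ elements.
If $3\le k\le n-3$, then every $c\in G$ is a sum of $k$ distinct elements of $\A$.
\end{lemma}
\begin{proof}
By taking complements we may assume $k\le n/2$.
Write $k=b+2i$ with $b\in\{3,4\}$.
Some $c_0\in G$ is the sum of at least $\binom n2/|G|\ge(n+19)/4\ge i+b$ pairs from $\A$, and these pairs are disjoint.
Choose $b-2$ distinct elements of $\A$ whose sum $c_1$ satisfies $c':=c-ic_0-c_1\ne0$.
At least $2n-|G|\ge40$ pairs $(x,y)\in\A^2$ have $x+y=c'$.
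At most four of them have $x=y$, and at most four use a chosen element.
So $c-ic_0$ is a sum of $b$ distinct elements.
Add $i$ pairs with sum $c_0$ that avoid these.
\end{proof}

\section{Hyperplane Sections of Curves}

\subsection{Ordinary Curves}

\noindent
Throughout this subsection, $X\subset\PP^j$ is a curve of degree $d$ and excess $g$, and $j\ge4$.

\begin{definition}
$X$ is \emph{ordinary} if a generic tangent hyperplane cuts out a divisor $2x+y_1+\dots+y_{d-2}$, where $x,y_1,\dots,y_{d-2}$ are distinct points of $\Xn$.
\end{definition}

Suppose that the generic tangent hyperplane of a curve passes through a fixed point $P$.
Then all tangent lines contain $P$, so the projection from $P$ is inseparable.
Hence every hyperplane section through $P$ has a moving part of degree at least $2(j-1)$ in which all multiplicities are divisible by $p$.
This is impossible if $X$ is ordinary.
So the generic tangent hyperplane of an ordinary curve avoids any given finite set of points.

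\begin{lemma}\label{lem:ord}
If $j\ge2g+3$ or $p>d$, then $X$ is ordinary.
\end{lemma}
\begin{proof}
In both cases \eqref{eq:proj} shows that no projection from a point is inseparable, so the tangent lines have no common point.
In particular, the generic tangent hyperplane avoids the singular points.
For $p>d$, the claim now follows from Theorem~\ref{thm:HK}.

Let $j\ge 2g+3$ and let $L$ be the tangent line at a generic point $x$.
Suppose that $B_L\ge2x+y$ for some point $y$.
Then $y$ is algebraic over $x$, and it is not constant.
The tangent lines at $g+1$ independent generic points therefore span a subspace $\Lambda$ of dimension at most $2g+1\le j-2$ with $\deg B_\Lambda\ge3g+3$.
This contradicts \eqref{eq:proj}.
So $B_L=2x$.
By \eqref{eq:proj}, the projection from $L$ is birational.
A generic hyperplane through $L$ thus cuts out $2x$ plus a reduced divisor that avoids $x$.
\end{proof}

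\begin{lemma}\label{lem:trans}
Let $X$ be ordinary, let $Y\to\Xn$ be a finite separable cover with $Y$ smooth and irreducible, and let $H$ be a generic hyperplane.
The absolute Galois group of $\F(H)$ is transitive on the $(d-1)$-tuples of points of $Y$ that lie over distinct points of $H\cap X$.
\end{lemma}
\begin{proof}
The points of $Y$ over $H\cap X$ fall into $d$ blocks, one for each point of $H\cap X$.
The triples $(H',y,y')$, with $y,y'\in Y$ lying over distinct points of $H'\cap X$, form a projective bundle over an open subset of $Y^2$.
This variety is irreducible, so the group is transitive on pairs of points from distinct blocks.

Now specialize $H$ to a generic tangent hyperplane $H_0$, with point of contact $x$.
The cover is \'etale over all points of $H_0\cap X$.
So the inertia group at $H_0$ fixes each point of the $d-2$ blocks that specialize to simple points.
The incidence variety of hyperplanes and points of $\Xn$ is smooth, and at $(H_0,x)$ it has local degree two over the dual space.
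Its strict henselization there is a domain, so some element of the inertia group interchanges the other two blocks.

By conjugating this element we obtain, for any $y,y'$ in distinct blocks, an element that sends $y$ to $y'$ and fixes all points outside these two blocks.
Thus we can move one entry of a tuple to any point of an unoccupied block without moving the other entries.
A $(d-1)$-tuple always leaves one block unoccupied.
So we can bring its entries to any prescribed positions one after another, first clearing the target block if necessary.
\end{proof}

The hyperplane through $j$ independent generic points of $X$ is generic.
Taking $Y=\Xn$, we conclude that if $X$ is ordinary and $g\ge1$, then
\begin{equation}\label{eq:GP}
\parbox{0.8\linewidth}{any $j$ points of a generic hyperplane section are independent generic points of $X$.}
\end{equation}

\begin{lemma}\label{lem:project}
Let $X$ be ordinary, $g\ge1$ and $j\ge5$.
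For all but $O(d^3)$ points $a\in X(\Fq)$, the projection of $X$ from $a$ is an ordinary curve of excess $g$.
\end{lemma}
\begin{proof}
By \eqref{eq:GP}, the projection from a generic point $y$ is birational, and its image has $O(d^2)$ branches at singular points.
So for all but $O(d^2)$ points $a$, the line $L$ through $a$ and $y$ has $B_L=a+y$.
For these $a$, the projection from $a$ is birational and its image has degree $d-1$.

Next take a generic pencil of hyperplanes through the tangent line at a generic point $x$.
It defines a separable map $\Xn\to\PP^1$ of degree at most $d$.
By the Riemann--Hurwitz formula, all but $O(d^2)$ of its members cut out $2x$ plus a reduced divisor avoiding $x$.
All but $O(d^3)$ points $a$ lie on such a member.
Its image under the projection from $a$ is a tangent hyperplane with a section of the required form, and this is an open condition.
\end{proof}

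\subsection{Dependent Quintuples}

\begin{definition}
A curve $X\subset\PP^4$ is \emph{admissible} if it is ordinary of excess at least two, or smooth rational of excess one.
We let $Z\subset X^5$ be the set of dependent quintuples in which any four points are independent, and we put
\[
Z_2=\{(x,y,x',y',S):\ (x,y,S),\,(x',y',S)\in Z\},
\]
where $S\in X^3$.
\end{definition}

The set $Z$ is symmetric, and any four coordinates determine the fifth up to at most $d$ choices.
Hence $\dim Z\le4$ and $\dim Z_2\le5$.
The next two lemmas show that $Z$ does not behave like the graph of a group law.

\begin{lemma}\label{lem:covers}
Let $X$ be admissible.
Then $Z$ has exactly one component of dimension four.
If $z=(x_0,\dots,x_4)$ is its generic point and $Y\to\Xn$ is a Galois cover with group $\Gamma$, then the absolute Galois group of $\F(z)$ maps onto $\Gamma^5$.
\end{lemma}
\begin{proof}
The map from $Z$ to the space of hyperplanes has finite fibres, so every four-dimensional component dominates that space.
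If $X$ is ordinary and $d\ge6$, both claims follow from \eqref{eq:GP} and Lemma~\ref{lem:trans}.

Let $X$ be smooth rational, and choose an affine coordinate $t$ in which $\infty$ is not a branch point of $Y$.
The hyperplane sections are given by $\varphi(\prod_i(t-x_i))=0$.
This is a symmetric multilinear equation on $(\PP^1)^5$.
Its irreducible factors partition the variables in a way that is invariant under all permutations.
So it is irreducible unless $\varphi$ is evaluation at a point, which is not the case.
Some four points of a generic section are independent, hence by symmetry any four are.
This proves the first claim.

With $f=\prod_{i=1}^4(t-x_i)$ we have $\F(z)=\F(x_1,\dots,x_4)$, and for $b\in\F$,
\[
x_0-b=\varphi((t-b)f)/\varphi(f).
\]
No form of degree at most two is apolar.
Therefore the numerator is irreducible by the same argument, and it is not proportional to the denominator.
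It defines a divisor on which $x_0-b$ has a simple zero and none of $x_1,\dots,x_4$ is constant.
So the image $M\subseteq\Gamma^5$ of the Galois group contains $I_b\times1^4$, where $I_b$ is an inertia group of $Y$ over $b$.
Also $M$ maps onto the first factor, since $\F(z)=\F(x_0,\dots,x_3)$ is purely transcendental over $\F(x_0)$.
The conjugates of the groups $I_b$ generate $\Gamma$, because $\PP^1$ has no nontrivial unramified cover.
Thus $M\supseteq\Gamma\times1^4$, and by symmetry $M=\Gamma^5$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Let $X$ be admissible.
Every five-dimensional component of $Z_2$ dominates $X^4$ under the map that forgets $S$.
\end{lemma}
\begin{proof}
Let $(x,y,x',y',S)$ be a generic point of the component.
Then $x$, $x'$ and the three points of $S$ are independent generic points.
Over the algebraic closure $K$ of $\F(S)$, the pairs $(x,y)$ and $(x',y')$ are independent generic points of two irreducible curves $D,D'\subset X^2$.

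Let $X$ be ordinary with $d\ge6$.
By \eqref{eq:GP}, both projections of $D'$ to $X$ are finite, and $(x,y)$ is generic in $X^2$ over $\F$.
Suppose that $D\times D'$ lies in a proper closed subset $\Sigma\subset X^4$ defined over $\F$.
Then $D'$ is a component of the fibre of $\Sigma$ over $(x,y)$.
So $D'$ is defined over the algebraic closure of $\F(x,y)$.

Let $H$ be the hyperplane through $S$, $x$ and $y$.
Since $d\ge6$, it contains a further point $u$ of $X$, and $u$ is generic over $K$ by \eqref{eq:GP}.
Choose $u'$ with $(u,u')\in D'$.
This is a generic point of $D'$ over $K$, so $(u,u',S)\in Z$.
In particular, $u'\in H\cap X$ and $u'\ne u$.
Each of $u,u'$ is algebraic over $x$, $y$ and the other one.
If $u'\in\{x,y\}$, then $x,y,u$ are algebraically dependent.
If not, then $x,y,u,u'$ are.
Both cases contradict \eqref{eq:GP}.

Now let $X$ be smooth rational and put $f=\prod_{s\in S}(t-s)$.
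Then $D=D'$ is the curve
\[
\varphi(f)\,xy-\varphi(tf)\,(x+y)+\varphi(t^2f)=0 .
\]
As no quadratic form is apolar, the three coefficients are linearly independent functions of $f$.
So $D$ is a generic member of the net spanned by $xy$, $x+y$ and $1$.
Any two points of $X^2$ lie on a member of this net, which gives the claim.
\end{proof}

\section{Counting Dependent Columns}

\noindent
In this section, $X\subset\PP^4$ is an admissible curve of degree $d$.
We write $a\lesssim b$ for $|a|\le d^{O(1)}b$, with an absolute constant in the exponent.
For real functions on $X(\Fq)$ we put $\E f=q^{-1}\sum_xf(x)$ and
\[
T(f_0,\dots,f_4)=q^{-4}\sum_{(x_0,\dots,x_4)\in Z(\Fq)}\ \prod_{i=0}^4f_i(x_i).
\]
We first evaluate $T$ on functions of algebraic origin, and then reduce the general case to this one.

\begin{definition}
A function $\psi$ on $X(\Fq)$ is \emph{structured} if $\psi(x)=q^{-e}|V_x(\Fq)|$, where $V\subseteq X\times\F^m$ has complexity $d^{O(1)}$ and all its fibres $V_x$ have dimension at most $e$.
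\end{definition}

Structured functions satisfy $\psi\lesssim1$ by Theorem~\ref{thm:LW}.
We will construct only a bounded number of them, so all implied constants remain absolute.

\begin{lemma}\label{lem:structured}
If $\psi_0,\dots,\psi_4$ are structured, then
\[
T(\psi_0,\dots,\psi_4)-\textstyle\prod_i\E\psi_i\lesssim q^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\psi_i$ be given by $V_i$ and $e_i$, and put $e=4+\sum_i e_i$.
Then $T(\psi_0,\dots,\psi_4)=q^{-e}|W(\Fq)|$, where $W$ is the fibre product of $Z$ and $V_0\times\dots\times V_4$ over $X^5$.
The set $W$ has dimension at most $e$, and its $e$-dimensional components lie over the generic point $z$ of Lemma~\ref{lem:covers}.
They correspond to the orbits of the Galois group of $\F(z)$ on $P_0\times\dots\times P_4$, where $P_i$ is the set of $e_i$-dimensional geometric components of the fibre of $V_i$ over $x_i$.

Apply Lemma~\ref{lem:covers} to a Galois cover through which all five actions factor.
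It shows that these orbits are the products of the orbits of the Galois groups of the fields $\F(x_i)$ on the sets $P_i$.
The latter correspond to the $(e_i+1)$-dimensional components of $V_i$.
The resulting bijection is induced by the projections $W\to V_i$, so it commutes with Frobenius.
Hence $\sigma(W)=\prod_i\sigma(V_i)$.
Now apply Theorem~\ref{thm:LW} to $W$ and to each $V_i$.
\end{proof}

\begin{lemma}\label{lem:replace}
If $f_0,\dots,f_4\lesssim1$, then there is a structured function $\psi$ with
\[
T(f_0,f_1,\dots,f_4)^8\lesssim|T(\psi,f_1,\dots,f_4)|+q^{-1}.
\]
\end{lemma}
\begin{proof}
Define $F$ by requiring $T(f,f_1,\dots,f_4)=\E(fF)$ for all $f$.
Then $F\lesssim1$.
Put $\delta=\E(f_0F)$.
By Cauchy--Schwarz, $\delta^2\lesssim\E F^2=T(F,f_1,\dots,f_4)$.
Applying Cauchy--Schwarz in the last three variables gives
\[
\delta^4\lesssim q^{-5}\sum_{Z_2(\Fq)}F(x)f_1(y)F(x')f_1(y').
\]

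Let $U\subseteq X^4$ be the set over which the fibre of $Z_2$ has dimension at most one.
It has complexity $d^{O(1)}$.
Indeed, a constructible set has dimension at least two if and only if three translates of its projection to some coordinate plane cover that plane.
The complement of $U$ is not dense, as $\dim Z_2\le5$.
By Lemma~\ref{lem:dominant}, the part of $Z_2$ that does not lie over $U$ has dimension at most four, so its contribution is $\lesssim q^{-1}$.

Write $w=(y,x',y')$.
For $(x,w)\in U$ let $q\,\nu(x,w)$ be the number of rational points in the fibre of $Z_2$, and put $\nu=0$ outside $U$.
Cauchy--Schwarz in $w$ gives
\begin{align*}
\delta^8&\lesssim q^{-2}+q^{-5}\sum_w\Bigl(\sum_x\nu(x,w)F(x)\Bigr)^2\\
&=q^{-2}+q^{-1}\sum_{u}F(u)\,\E(\psi_uF),
\end{align*}
where $\psi_u(x)=q^{-3}\sum_w\nu(x,w)\nu(u,w)$.
Each $\psi_u$ is structured with $e=5$: the integer $q^5\psi_u(x)$ counts the triples $(w,S,S')$ such that $(x,w,S)$ and $(u,w,S')$ are points of $Z_2$ over $U$.
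Take for $\psi$ the function $\psi_u$ that maximizes $|\E(\psi_uF)|$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $X\subset\PP^4$ be admissible.
For every $\A\subseteq X(\Fq)$,
\[
|Z\cap\A^5|-|\A|^5/q\lesssim q^{4-2^{-14}}.
\]
In particular, if $\A$ is an arc, then $|\A|\lesssim q^{1-10^{-5}}$.
\end{theorem}
\begin{proof}
Let $f_0,\dots,f_3,f$ be bounded by $1$, with $\E f=0$.
Using Lemma~\ref{lem:replace} four times, and the symmetry of $T$, we find structured functions $\psi_i$ with
\[
T(f_0,\dots,f_3,f)^{8^4}\lesssim|T(\psi_0,\dots,\psi_3,f)|+q^{-1}.
\]
Define $F$ by $T(\psi_0,\dots,\psi_3,h)=\E(hF)$ for all $h$.
Then $F$ is structured too: it counts points in the fibres of a fibre product of $Z$ with the sets that define the $\psi_i$.
Put $m=\prod_i\E\psi_i$.
Lemma~\ref{lem:structured} with $h=1$ and $h=F$ shows that $\E F=m$ and $\E F^2=m^2$, up to errors $\lesssim q^{-1/2}$.
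Also $\E1-1\lesssim q^{-1/2}$.
So $\E(F-m)^2\lesssim q^{-1/2}$, and
\[
T(\psi_0,\dots,\psi_3,f)=\E\bigl(f\cdot(F-m)\bigr)\lesssim q^{-1/4}.
\]
It follows that $T(f_0,\dots,f_3,f)\lesssim q^{-2^{-14}}$.

We may assume that $\A$ is not empty.
Write its indicator function as $\alpha+f$, where $\alpha=|\A|/|X(\Fq)|$.
Replacing the indicator function by $\alpha$ in one slot at a time, we get
\[
q^{-4}|Z\cap\A^5|-\alpha^5\,T(1,\dots,1)\lesssim q^{-2^{-14}}.
\]
Lemma~\ref{lem:structured} evaluates $T(1,\dots,1)$, which gives the first claim.
For an arc, $Z\cap\A^5$ is empty, and $5\cdot2^{14}<10^5$.
\end{proof}

\section{Long MDS Codes on Curves}

\noindent
We now return to arbitrary dimension.
The first step is to determine the curves that can carry a long MDS code.

\begin{theorem}\label{thm:curve}
There is an absolute constant $C$ with the following property.
Let $k\ge5$ and $g\ge0$, and assume that $k\ge2g+4$ or $p\ge3g+3$.
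If a curve $X\subset\PP^{k-1}$ of excess at most $g$ contains an arc with more than
\begin{equation}\label{eq:threshold}
k+(g+2)^C\,q^{1-10^{-5}}
\end{equation}
points, then $X$ is a rational normal curve or a curve of genus one.
\end{theorem}
\begin{proof}
We may assume that the excess equals $g$.
Suppose that $X$ is of neither kind.
We show that $k-5$ successive projections from points of the arc turn $X$ into an admissible curve of excess $g$.
Only $k-5$ points are lost in this way, so Theorem~\ref{thm:count} gives a contradiction if $C$ is large enough.
At each step more than $2^{C-3}(g+2)^3$ points are available as centres, and we will exclude only $O((g+2)^3)$ of them.
Write $\PP^j$ for the current ambient space.

Let $g=1$, so that $X$ is smooth rational, and let $j\ge5$.
The projection from $a$ is again smooth rational of excess one, unless $a$ is a root of an apolar cubic.
Up to scalars there is at most one such cubic.
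Indeed, divisors of degree at most $6\le j+2$ on the rational normal curve in $\PP^{j+1}$ are linearly independent, so the greatest common divisor of two apolar cubics is apolar.
Thus at most three centres are excluded.

Let $g\ge2$ and $j>2g+3$.
At most $g$ points of the arc are singular on $X$, since $g+1$ of them would span a subspace that violates \eqref{eq:proj}.
By \eqref{eq:proj} again, the projection from a smooth point is birational, so it preserves the excess.
If $k\ge2g+4$, we reach $j=2g+3$ in this way.
If not, then $d\le3g+2<p$ from the start.
In both cases we have a curve of degree at most $3g+3$ that is ordinary by Lemma~\ref{lem:ord}.
Lemma~\ref{lem:project} now takes us down to $\PP^4$.
\end{proof}

Our main result follows.
Nothing is assumed about the columns outside the given curve.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
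Let $\Code$ be an $[n,k]$ MDS code over $\Fq$ with $k\ge10$.
Let $g\ge0$, and assume that $k\ge2g+4$ or $p\ge3g+3$.
If the number of columns of $\Code$ on some curve of excess at most $g$ is greater than \eqref{eq:threshold}, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\Code$ is a GRS code.
\item All columns lie on an elliptic normal curve, and $n\le q/2+\sqrt q+21$.
\item All columns lie on a nodal or cuspidal curve of degree $k$, and $n\le q/2+23$.
\item All columns lie on a rational normal curve, except for one or two on a single secant or tangent line of it, and $n\le q/2+23$.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $C$ at least twice as large as in Theorem~\ref{thm:curve}, so that we may also apply that theorem to curves of excess two in $\PP^{k-2}$ and $\PP^{k-3}$.
By Theorem~\ref{thm:curve}, the given curve $X$ is rational normal or has genus one.
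Let $b$ be a column outside $X$.
By \eqref{eq:proj}, the projection from $b$ is birational on $X$.
Its image $X_b$ has excess one more than $X$, and it contains the images of the columns on $X$, which form an arc.

If $X$ has genus one, then $X_b$ has excess two, contrary to Theorem~\ref{thm:curve}.
So all columns lie on $X$.
At least $n-1$ of them are smooth points, and no $k$ of these are dependent.
By Lemma~\ref{lem:sums}, their number is less than $|G|/2+20$.
This gives (ii) or (iii).

Let $X$ be a rational normal curve.
If no column lies outside $X$, we have (i).
Otherwise $X_b$ is rational of excess one, and Theorem~\ref{thm:curve} shows that it is singular.
So $b$ lies on the line spanned by a divisor $D$ of degree two on $X$.
The previous paragraph applies to the projected code, which has dimension $k-1\ge9$.
Hence all of its $n-1$ columns lie on $X_b$, and $n-2<(q+1)/2+20$.

Let $b'$ be another column outside $X$.
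It also lies on the line spanned by a divisor $D'$ of degree two.
Since its image lies on $X_b$, the points $b$ and $b'$ are collinear with some $x\in X$.
So $b'$ is in the span of $D+x$.
Divisors of degree at most five on $X$ are linearly independent and $b'\notin X$, so $D'\le D+x$.
If $D'\ne D$, then $x\in D'$.
In that case $b$ lies on both lines, which meet only on $X$, a contradiction.
Thus $D'=D$.
A line contains at most two columns, and we have (iv).
\end{proof}

\begin{remark}
Some restriction on $k$ and $p$ is necessary.
If $q$ is an odd power of two, Segre's curve $(1:x:x^4:x^5)$ has excess two, and its $q+1$ rational points form an arc in $\PP^3$ \cite{BL}.
\end{remark}

\section{Twisted Codes and AG Subcodes}

\noindent
A $k$-dimensional subspace of a Riemann--Roch space $L(D)$ maps the underlying curve onto a curve of degree at most $\deg D$ in $\PP^{k-1}$.
If $D$ is nonspecial, the genus is $\gamma$ and the subspace has codimension $s$, then $\deg D=k-1+s+\gamma$.
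So the excess is at most $s+\gamma$.
A twisted code whose twists are at most $g$ is the case $\gamma=0$, $s\le g$.

\begin{corollary}\label{cor:barrier}
There is an absolute constant $c>0$ such that the following holds for all large $q$.
Let $10\le k\le q/3$ and $g\le q^c$, with $k\ge2g+4$ or $p\ge3g+3$.
Then every non-GRS MDS code of dimension $k$ whose columns lie on a curve of excess at most $g$ has length at most $q/2+\sqrt q+23$.
\end{corollary}
\begin{proof}
For small $c$ and large $q$, the number \eqref{eq:threshold} is less than $q/2$.
Apply Theorem~\ref{thm:main}.
\end{proof}

The main term is sharp for every $g\ge1$, since \cite{BPR} gives non-GRS MDS codes of length at least $(q-1)/2$ on curves of excess one.

The codes of \cite{BPR} with twist $t$ and hook $h$ are obtained by evaluating the polynomials $\sum_{i<k}a_ix^i+\eta a_hx^{k-1+t}$, where $\eta\ne0$.
For $q\le19$, the computer search in \cite{BPR} found MDS codes of length $\lfloor q/2\rfloor$ for almost every pair $(t,h)$.
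This does not persist over large fields.

\begin{corollary}
Let $k\ge5$, with $k\ge2t+4$ or $p\ge3t+3$.
If $(t,h)\notin\{(1,0),(1,k-1)\}$, then an MDS twisted code has length at most $k+(t+2)^Cq^{1-10^{-5}}$.
\end{corollary}
\begin{proof}
The evaluation polynomials have no common zero and include two consecutive powers of $x$.
So they parametrize birationally a curve of excess exactly $t$.
For $t\ge2$, apply Theorem~\ref{thm:curve}.

For $t=1$, the values $\varphi_i=\varphi(x^i)$ are $\varphi_k=1$, $\varphi_h=-\eta$, and zero otherwise.
An apolar quadratic satisfies $Q_0\varphi_i+Q_1\varphi_{i+1}+Q_2\varphi_{i+2}=0$ for $0\le i\le k-2$.
Let $1\le h\le k-2$.
Then $i=h-1$ gives $Q_1=0$.
Next, $i=h-2$, or $i=k-2$ if $h=1$, gives $Q_2=0$.
Finally, $i=h$ gives $Q_0=0$.
So the curve is smooth rational, and Theorem~\ref{thm:curve} applies again.
\end{proof}

For $(t,h)=(1,0)$ the curve has a node, and for $(t,h)=(1,k-1)$ it has a cusp.
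The multiplicative and additive groups used in \cite{BPR} are the groups of smooth points of these two curves.

\section{Conclusion}

\noindent
We have shown that a long MDS code on a curve of excess up to a fixed power of $q$ is either a GRS code or comes from a curve of arithmetic genus one.
This explains why twisted, Roth--Lempel and elliptic codes all stop near $q/2$.
Within the stated range, further twists, higher genus, subcodes and extra columns cannot do better.
We have not tried to optimize the exponent $10^{-5}$.
The main open problem is to remove the hypothesis that many columns lie on a curve of low degree.

\end{document}
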